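# A short proof of the symmetry theorem for Caffarelli–Kohn–Nirenberg extremals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban, Loss and Tarantello proved that a continuous curve separates the parameters for which the extremals of the Caffarelli–Kohn–Nirenberg inequality are radial from those for which they are not. Dolbeault, Esteban and Loss later identified it as the Felli–Schneider curve. We give a short proof of both results in every dimension $N\ge2$, including symmetry on the curve. Reflections show that two first moments of a non-radial extremal have a sign. A Pohozaev-type identity shows that this is impossible up to the Felli–Schneider curve.

## 1. Introduction

Let $N\ge 2$ and $a_c=(N-2)/2$. Put $2^*=2N/(N-2)$ if $N\geq3$, and $2^*=\infty$ if $N=2$. For $a<a_c$ and $a<b<a+1$, the Caffarelli–Kohn–Nirenberg inequality [3] is

$$
\Big(\int_{\mathbb R^N}\frac{|u|^p}{|x|^{bp}}\,dx\Big)^{2/p}\le C_{a,b}\int_{\mathbb R^N}\frac{|\nabla u|^2}{|x|^{2a}}\,dx,
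\qquad p=\frac{2N}{N-2+2(b-a)} .
\tag{1}
$$

Here $u$ is real-valued and lies in the completion of $C_c^\infty(\mathbb R^N)$ for the norm on the right, and $C_{a,b}$ is the best constant. We use $(a,p)\in(-\infty,a_c)\times(2,2^*)$ as parameters. An *extremal* is a nonzero function giving equality. Extremals exist throughout this range [4].

**Theorem.** *Let $N\ge2$, $2<p<2^*$, and*

$$
a^*(p)=\frac{N-2}{2}-2\sqrt{\frac{N-1}{p^2-4}} .
$$

1. *If $a^*(p)\le a<a_c$, every extremal of (1) is radial. Up to a constant factor and a dilation, it equals $\big(1+|x|^{(p-2)(a_c-a)}\big)^{-2/(p-2)}$.*
2. *If $a<a^*(p)$, no extremal of (1) is radial.*

The function $a^*$ is continuous and strictly increasing. It tends to $-\infty$ as $p\to2$ and to $0$ as $p\to2^*$, so it is negative. The Theorem therefore contains Theorem 2 of Dolbeault, Esteban, Loss and Tarantello [7], which asserts that a continuous negative separating function with these limits exists.

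It also contains Theorem 1 of [7]: for every $a_0<0$ there is $\varepsilon>0$ such that all extremals are radial when $a_0<a<0$ and $a+1-\varepsilon<b<a+1$. Indeed, $p\to2$ as $b-a\to1$, so $a^*(p)<a_0$ when $\varepsilon$ is small.

### Previous results

Symmetry breaking was discovered by Catrina and Wang [4]. Part 2 is due to Felli and Schneider [10]. The difficulty lies in proving symmetry when $a<0$.

- The proof in [7] combines scaling, two compactness arguments, a spectral computation and, for $N=2$, the results of [8]. It does not identify $a^*$.
- Part 1 is due to Dolbeault, Esteban and Loss [6]. They pass to a non-integer dimension and differentiate a Fisher information along a fast diffusion flow. The sign comes from Bochner-type identities, and the integrations by parts require asymptotic estimates on derivatives of the solution. Dupaigne, Gentil and Zugmeyer [9] recast this approach in terms of a weak curvature-dimension condition. A related $P$-function argument, in a smaller range, is given in [5].
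- Fan, Li and Zhang [11] recently found the sharp threshold for general gradient exponents, which gives another proof of Part 1 for $N\geq3$. They solve a weighted isoperimetric problem. Stability, Jacobi fields, a moment identity and a reflection reduce perimeter minimizers to radial graphs. A Bochner argument then shows that these graphs are spheres.

### What is new

The contribution of this paper is the proof. Its two new steps are a comparison of the angular derivative of an extremal with its mirror image (Lemma 2) and the identity (7). The identity uses only moments of the solution and its first derivatives, and its two coefficients have the signs of $2^*-p$ and $a-a^*(p)$.

The proof uses no flow, Bochner formula, change of dimension, compactness argument or geometric measure theory, and it treats all dimensions at once. Its analytic inputs are standard elliptic regularity, the strong maximum principle and the Poincaré inequality on the sphere. No earlier symmetry result is used.

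Like [7], we consider extremals. We do not reprove the further result of [6] that classifies all positive finite-energy solutions of the Euler–Lagrange equation.

## 2. The problem on the cylinder

Let $S=S^{N-1}$, $m=N-1$ and $\mathcal C=\mathbb R\times S$, with points $(t,\theta)$. From now on $\nabla$, $\operatorname{div}$ and $\Delta$ act **only on $\theta$**. We write $D=(\partial_t,\nabla)$ and $\Delta_{\mathcal C}=\partial_t^2+\Delta$. The coordinate function $z=\theta_1$ satisfies

$$
\nabla^2z=-z\,\mathrm{Id},\qquad \Delta z=-mz .
$$

Set $u(x)=|x|^{a-a_c}\,w(\log|x|,x/|x|)$ and $\Lambda=(a_c-a)^2$. This standard substitution [4] turns extremals of (1) into minimizers of

$$
\mu=\inf_{0\ne w\in H^1(\mathcal C)}\frac{\int_{\mathcal C}\big(|Dw|^2+\Lambda w^2\big)}{\|w\|_p^2}.
$$

Radial functions become functions of $t$ alone, and dilations become translations in $t$. The condition $a\ge a^*(p)$ becomes

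$$
\Lambda\le\Lambda_{\rm FS}:=\frac{4m}{p^2-4}.
$$

We recall the routine properties of minimizers. If $w$ is a minimizer, so is $|w|$. A nonnegative minimizer with $\|w\|_p^{p-2}=\mu$ solves

$$
-\Delta_{\mathcal C}w+\Lambda w=w^{p-1}.
\tag{2}
$$

Since $p<2^*$, elliptic regularity and the strong maximum principle show that such a solution is smooth and positive, that $w$ and $Dw$ tend to zero uniformly as $|t|\to\infty$, and that $w\in H^2(\mathcal C)$. In particular, minimizers do not change sign. **Below, $w$ is a positive minimizer normalized to satisfy (2).**

Put

$$
V=(p-1)w^{p-2},\qquad L=-\Delta_{\mathcal C}+\Lambda-V,\qquad Q(\varphi)=\int_{\mathcal C}\big(|D\varphi|^2+(\Lambda-V)\varphi^2\big).
$$

Expanding the quotient at $w+\varepsilon\varphi$ to second order gives

$$
Q(\varphi)\ge0\quad\text{for all }\varphi\in H^1(\mathcal C)\text{ with }\int_{\mathcal C}w^{p-1}\varphi=0 .
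\tag{3}
$$

The rotation fields $R_{ij}=\theta_j\partial_i-\theta_i\partial_j$ commute with $\Delta_{\mathcal C}$, so

$$
R_{ij}w\in H^1(\mathcal C),\qquad L(R_{ij}w)=0 .
\tag{4}
$$

For any smooth function $g$ on $S$ we have $\int_SR_{ij}g\,d\theta=0$ and $\sum_{i<j}(R_{ij}g)^2=|\nabla g|^2$.

For a function $g$ on $\mathcal C$, define its first moment by

$$
\langle g\rangle(t)=\int_S z\,g(t,\theta)\,d\theta .
$$

The proof concerns the two moments

$$
M=\langle w^2\rangle,\qquad K=\langle|\nabla w|^2\rangle .
$$

## 3. Both moments have a sign

The axial symmetry in the first lemma is known [14]. We prove it by polarization, following the method of [2].

**Lemma 1.** *Suppose that $w$ depends on $\theta$. Then, after a rotation, $w(t,\theta)=f(t,\theta_1)$, where $f(t,\cdot)$ is strictly increasing for every $t$.*

*Proof.* Fix a unit vector $\nu$. Let $\sigma$ be the reflection of $\theta$ across $\nu^\perp$, and let $\mathcal C_\nu=\{(t,\theta):\theta\cdot\nu>0\}$. Define $v=\max(w,w\circ\sigma)$ on $\mathcal C_\nu$ and $v=\min(w,w\circ\sigma)$ elsewhere.

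The function $v$ is locally Lipschitz. At almost every pair of mirror points, the two values of $(v,|Dv|)$ are those of $(w,|Dw|)$, possibly exchanged. Hence $v$ is also a normalized minimizer, and so it is a smooth solution of (2).

On $\mathcal C_\nu$, the function $d=v-v\circ\sigma=|w-w\circ\sigma|$ therefore satisfies

$$
d\ge0,\qquad(-\Delta_{\mathcal C}+\Lambda)d=v^{p-1}-(v\circ\sigma)^{p-1}\ge0 .
$$

By the strong maximum principle, $w-w\circ\sigma$ is everywhere positive, everywhere negative, or identically zero on the connected set $\mathcal C_\nu$. Let $\xi=\int_S\theta\,w(0,\theta)\,d\theta$. The sign in question is that of

$$
\xi\cdot\nu=\int_{\{\theta\cdot\nu>0\}}(\theta\cdot\nu)\,(w-w\circ\sigma)(0,\theta)\,d\theta .
$$

Given $\theta\ne\theta'$, choose $\nu=(\theta-\theta')/|\theta-\theta'|$. Then $\theta\cdot\nu>0$ and $\sigma\theta=\theta'$. Thus, for all $t$,

$$
\operatorname{sign}\big(w(t,\theta)-w(t,\theta')\big)=\operatorname{sign}\big(\xi\cdot\theta-\xi\cdot\theta'\big),
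$$

where $\operatorname{sign}0=0$. Since $w$ depends on $\theta$, we have $\xi\ne0$. Rotate $\xi$ onto the positive first axis. ∎

So $w$ is larger on the hemisphere $z>0$ than at the mirror points. The next lemma shows that it is also steeper there.

**Lemma 2.** *In the situation of Lemma 1, $M>0$ and $K\ge0$ on $\mathbb R$, and $K\not\equiv0$.*

*Proof.* A tilde denotes composition with the reflection $\theta_1\mapsto-\theta_1$. On $\{z>0\}$ we have $w>\tilde w$. This gives $M>0$, and also $V>\tilde V$ on that set.

The function $f$ is smooth for $|z|<1$, with $f_z\ge0$. Put

$$
\psi=R_{12}w=\theta_2\,f_z(t,\theta_1),\qquad h=\tilde\psi-\psi,\qquad\Omega=\{(t,\theta):\theta_1>0,\ \theta_2>0\}.
$$

Both $\psi$ and $\tilde\psi$ are nonnegative on $\Omega$. The smooth function $h\in H^1(\mathcal C)$ is odd in $\theta_1$ and in $\theta_2$, so it vanishes on $\partial\Omega$. By (4) and its mirror image,

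$$
Lh=(\tilde V-V)\,\tilde\psi .
\tag{5}
$$

Let $\varphi=h_+=\max(h,0)$ on $\Omega$. Extend it to be odd in $\theta_2$, and to be zero on $\{\theta_1\le0\}$. Then $\varphi\in H^1(\mathcal C)$, and $\varphi=h$ wherever $\varphi\neq0$. Since $w$ is even in $\theta_2$, we have $\int_{\mathcal C}w^{p-1}\varphi=0$. Testing (5) with $\varphi$ and using (3) gives

$$
0\le Q(\varphi)=2\int_\Omega(\tilde V-V)\,\tilde\psi\,h_+ .
$$

At any point of $\Omega$ where $h>0$, we have $\tilde\psi>\psi\ge0$ and $\tilde V<V$, so the integrand is strictly negative. Elsewhere it is zero. Hence $h\le0$ on $\Omega$, which means

$$
0\le f_z(t,-z)\le f_z(t,z)\qquad(t\in\mathbb R,\ 0<z<1).
\tag{6}
$$

The second inequality is strict somewhere. Otherwise $h\equiv0$ on $\Omega$, and (5) would give $\tilde\psi\equiv0$ there, contradicting the strict monotonicity of $f$.

Since $|\nabla w|^2=(1-z^2)f_z^2$, we have

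$$
K(t)=\int_{\{z>0\}}z(1-z^2)\big(f_z(t,z)^2-f_z(t,-z)^2\big)\,d\theta .
$$

Therefore $K\geq0$ and $K\not\equiv0$. ∎

## 4. An identity between the moments

Define

$$
P=\tfrac12\big(w_t^2-|\nabla w|^2-\Lambda w^2\big)+\tfrac1p\,w^p,\qquad
Y=\langle P\rangle-\frac{m}{p+2}\,M,\qquad
\gamma=\sqrt{\frac{m(p-2)}{p+2}} .
$$

The classical Pohozaev identity [13] says that $\int_SP\,d\theta$ is constant in $t$. In the spirit of Kazdan and Warner [12], we integrate $P$ against a first spherical harmonic instead.

**Lemma 3.** *On $\mathbb R$,*

$$
\boxed{\;-Y''+\gamma^2Y=(1-\gamma^2)\,K+\gamma^2(\Lambda_{\rm FS}-\Lambda)\,M.\;}
\tag{7}
$$

*Proof.* Substituting $w_{tt}=-\Delta w+\Lambda w-w^{p-1}$ gives the two conservation laws

$$
P_t=-\operatorname{div}(w_t\nabla w),\qquad
(w_t\nabla w)_t=\nabla(w_t^2-P)-\operatorname{div}(\nabla w\otimes\nabla w),
$$

where $\operatorname{div}(\nabla w\otimes\nabla w)=\Delta w\,\nabla w+\frac12\nabla|\nabla w|^2$.

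The first law gives $\langle P\rangle'=\int_Sw_t\nabla w\cdot\nabla z\,d\theta$. Differentiate again, use the second law, and integrate by parts on $S$:

$$
\langle P\rangle''=\int_S\Big(-(w_t^2-P)\,\Delta z+\nabla^2z(\nabla w,\nabla w)\Big)d\theta
=m\langle w_t^2\rangle-m\langle P\rangle-K .
\tag{8}
$$

Next, by (2) and the definition of $P$,

$$
\begin{aligned}
\Delta_{\mathcal C}(w^2)&=2\big(w_t^2+|\nabla w|^2+\Lambda w^2-w^p\big)\\
&=(p+2)\,w_t^2-(p-2)\big(|\nabla w|^2+\Lambda w^2\big)-2pP .
\end{aligned}
$$

Taking first moments yields

$$
M''=mM+(p+2)\langle w_t^2\rangle-(p-2)(K+\Lambda M)-2p\langle P\rangle .
\tag{9}
$$

Subtract $m/(p+2)$ times (9) from (8). The terms $\langle w_t^2\rangle$ cancel, leaving

$$
Y''=\gamma^2\langle P\rangle-(1-\gamma^2)K+\Big(\gamma^2\Lambda-\frac{m^2}{p+2}\Big)M .
$$

To obtain (7), substitute $\langle P\rangle=Y+\frac m{p+2}M$ and use

$$
\frac{m(m-\gamma^2)}{p+2}=\frac{4m^2}{(p+2)^2}=\gamma^2\Lambda_{\rm FS}.\qquad ∎
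$$

We will integrate (7) against $e^{\gamma t}$. The decay needed for this follows from $\gamma^2<m$ by Agmon's weighted energy argument [1].

**Lemma 4.** *The function $e^{\gamma t}Y$ belongs to $L^2(\mathbb R)$.*

*Proof.* Let $\psi=R_{ij}w$. For $k\ge1$, put $\rho=\min(e^{\gamma t},k)$ and $\eta=\rho\psi$. Testing $L\psi=0$ with $\rho^2\psi$ gives

$$
Q(\eta)=\int_{\mathcal C}(\rho')^2\psi^2\le\gamma^2\int_{\mathcal C}\eta^2\le\int_{\mathcal C}|\nabla\eta|^2 .
$$

The last step is the Poincaré inequality on $S$: the function $\eta$ has mean zero on each sphere, and the first positive eigenvalue of $-\Delta$ is $m>\gamma^2$. It follows that

$$
\int_{\mathcal C}\big(\eta_t^2+\Lambda\eta^2\big)\le\int_{\mathcal C}V\eta^2\le\frac\Lambda2\int_{\mathcal C}\eta^2+\int_{\{V\ge\Lambda/2\}}Ve^{2\gamma t}\psi^2 .
$$

The set $\{V\ge\Lambda/2\}$ is compact. Hence $\eta$ and $\eta_t$ are bounded in $L^2(\mathcal C)$ independently of $k$. So is $\rho\psi_t$, because $|\rho\psi_t|\le|\eta_t|+\gamma|\eta|$. Letting $k\to\infty$ and summing over $i<j$, we obtain

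$$
e^{\gamma t}\big(|\nabla w|+|\nabla w_t|\big)\in L^2(\mathcal C).
\tag{10}
$$

Now write $Y=\langle G\rangle-\frac12K$, where $G=\frac12w_t^2-\big(\frac\Lambda2+\frac m{p+2}\big)w^2+\frac1pw^p$. We have $\langle G\rangle=\frac1m\int_S\nabla z\cdot\nabla G\,d\theta$. Since $w$ and $Dw$ are bounded,

$$
|Y(t)|\le C\int_S\big(|\nabla w|+|\nabla w_t|\big)\,d\theta .
$$

The claim follows from (10) and the Cauchy–Schwarz inequality on $S$. ∎

## 5. Proof of the Theorem

**Part 1.** Let $\Lambda\le\Lambda_{\rm FS}$, and suppose that $w$ depends on $\theta$. Choose coordinates as in Lemma 1. Since $p<2^*$,

$$
1-\gamma^2=\frac{2N-(N-2)p}{p+2}>0 .
$$

By Lemma 2, the right-hand side $F$ of (7) is nonnegative and not identically zero. It is also continuous.

Take $0\le\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$, and let $\chi_k(t)=\chi(t/k)$. Multiply (7) by $e^{\gamma t}\chi_k$ and integrate by parts:

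$$
\int_{\mathbb R}e^{\gamma t}F\chi_k\,dt=-\int_{\mathbb R}e^{\gamma t}Y\,\big(\chi_k''+2\gamma\chi_k'\big)\,dt .
$$

As $k\to\infty$, both $\chi_k'$ and $\chi_k''$ tend to zero in $L^2(\mathbb R)$. By Lemma 4, the right-hand side tends to zero. Fatou's lemma gives $\int_{\mathbb R} e^{\gamma t}F\,dt=0$, a contradiction.

Thus $w=w(t)$. Equation (2) and the decay of $w$ and $w'$ give

$$
w''=\Lambda w-w^{p-1},\qquad (w')^2=\Lambda w^2-\tfrac2p\,w^p .
\tag{11}
$$

At a maximum point $t_0$ we have $w'(t_0)=0$ and $w(t_0)^{p-2}=p\Lambda/2$. Uniqueness for the initial value problem gives

$$
w(t)=\Big(\frac{p\Lambda}2\Big)^{\frac1{p-2}}\Big[\cosh\Big(\frac{p-2}2\sqrt\Lambda\,(t-t_0)\Big)\Big]^{-\frac2{p-2}} .
$$

In the variable $x$, this is the stated profile up to a constant factor and a dilation.

**Part 2.** We use the test function of Felli and Schneider [10]. Suppose that a minimizer $w$ depends only on $t$. Then (11) holds, and it gives

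$$
(w^{p/2})''=\Big(\frac{p^2}4\Lambda-V\Big)w^{p/2}.
$$

The function $\varphi=z\,w^{p/2}$ belongs to $H^1(\mathcal C)$ and satisfies $\int_{\mathcal C}w^{p-1}\varphi=0$. By (3),

$$
0\le Q(\varphi)=\Big(m+\Lambda-\frac{p^2}{4}\Lambda\Big)\int_{\mathcal C}\varphi^2=\frac{p^2-4}4\,(\Lambda_{\rm FS}-\Lambda)\int_{\mathcal C}\varphi^2 .
$$

Hence $\Lambda\le\Lambda_{\rm FS}$. So no extremal is radial when $a<a^*(p)$. ∎

## References

[1] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Mathematical Notes 29, Princeton University Press, 1982.

[2] T. Bartsch, T. Weth and M. Willem, Partial symmetry of least energy nodal solutions to some variational problems, *J. Anal. Math.* 96 (2005), 1–18.

[3] L. Caffarelli, R. Kohn and L. Nirenberg, First order interpolation inequalities with weights, *Compositio Math.* 53 (1984), 259–275.

[4] F. Catrina and Z.-Q. Wang, On the Caffarelli–Kohn–Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, *Comm. Pure Appl. Math.* 54 (2001), 229–258.

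[5] G. Ciraolo and C. C. Polvara, On the classification of extremals of Caffarelli–Kohn–Nirenberg inequalities, arXiv:2410.09478.

[6] J. Dolbeault, M. J. Esteban and M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, *Invent. Math.* 206 (2016), 397–440.

[7] J. Dolbeault, M. J. Esteban, M. Loss and G. Tarantello, On the symmetry of extremals for the Caffarelli–Kohn–Nirenberg inequalities, *Adv. Nonlinear Stud.* 9 (2009), 713–726.

[8] J. Dolbeault, M. J. Esteban and G. Tarantello, The role of Onofri type inequalities in the symmetry properties of extremals for Caffarelli–Kohn–Nirenberg inequalities, in two space dimensions, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 7 (2008), 313–341.

[9] L. Dupaigne, I. Gentil and S. Zugmeyer, A conformal geometric point of view on the Caffarelli–Kohn–Nirenberg inequality, *Ann. Inst. Fourier*, published online 2026, doi:10.5802/aif.3746.

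[10] V. Felli and M. Schneider, Perturbation results of critical elliptic equations of Caffarelli–Kohn–Nirenberg type, *J. Differential Equations* 191 (2003), 121–142.

[11] S. Fan, G.-D. Li and J. Zhang, Symmetry and symmetry breaking for the general-$p$ Caffarelli–Kohn–Nirenberg inequality, arXiv:2611.38792.

[12] J. L. Kazdan and F. W. Warner, Curvature functions for compact 2-manifolds, *Ann. of Math.* 99 (1974), 14–47.

[13] S. I. Pohozaev, Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$, *Soviet Math. Dokl.* 6 (1965), 1408–1411.

[14] D. Smets and M. Willem, Partial symmetry and asymptotic behavior for some elliptic variational problems, *Calc. Var. Partial Differential Equations* 18 (2003), 57–75.
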